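\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Ac{\mathcal{A}}
\def\Cc{\mathcal{C}}
\def\Ic{\mathcal{I}}
\def\Jc{\mathcal{J}}
\def\Lc{\mathcal{L}}
\def\Nc{\mathcal{N}}
\def\Oc{\mathcal{O}}
\def\Pc{\mathcal{P}}
\def\Wc{\mathcal{W}}
\def\eps{\varepsilon}
\def\x{\times}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Tr}{Tr}
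\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{Mean field control with controlled volatility:\\ the optimal rate of propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate at which a large population control problem converges to its mean field limit when the volatility is controlled and depends on the state and on its distribution. We work on the $d$--dimensional torus, without common noise, with a uniformly elliptic volatility and with data that are merely Lipschitz for the $1$--Wasserstein distance. No convexity is assumed. For $d\ge3$, the two values differ by at most $CN^{-1/d}$, and this is optimal. This rate was previously known for constant volatility. The drift and the reward may also depend on the joint distribution of the state and of a second, $q$--dimensional, control. The difference of the values then lies between $-CN^{-1/(d+q)}$ and $CN^{-1/d}$, and both bounds are optimal. The main step shows that the empirical flow of an arbitrary $N$--agent control stays, with Gaussian tails, within $CN^{-1/d}$ of a controlled McKean--Vlasov flow with almost the same reward. The proof combines convex duality, a metric entropy bound for solutions of Bellman equations, and chaining.
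\end{abstract}

\section{Introduction}

This paper quantifies the error made when the cooperative control of $N$ interacting agents is replaced by a mean field control problem, in a model where the agents control their volatility.

\medskip
We first describe the two problems informally; precise definitions are in Section \ref{sec:setting}. A planner observes all the agents and chooses, for agent $i$, two controls $\alpha^i$ and $\zeta^i$. The states follow
\begin{equation}\label{eq:N}
\begin{split}
\dd X^i_t&=\big[b_0(t,X^i_t,\mu^N_t,\alpha^i_t)+b_1(t,X^i_t,m^N_t,\zeta^i_t)\big]\dd t+\sigma(t,X^i_t,\mu^N_t,\alpha^i_t)\,\dd W^i_t,\\
\mu^N_t&:=\frac1N\sum_{i=1}^N\delta_{X^i_t},\qquad m^N_t:=\frac1N\sum_{i=1}^N\delta_{(X^i_t,\zeta^i_t)},
\end{split}
\end{equation}
where $W^1,\dots,W^N$ are independent Brownian motions. The value $V^N$ is the supremum of the expectation of
\begin{equation}\label{eq:JN}
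\Jc^N:=R^N+G(\mu^N_T),\qquad R^N:=\frac1N\sum_{i=1}^N\int_0^T\big[L_0(t,X^i_t,\mu^N_t,\alpha^i_t)+L_1(t,X^i_t,m^N_t,\zeta^i_t)\big]\dd t .
\end{equation}
In the mean field problem there is a single state, which solves
\begin{equation}\label{eq:MF}
\dd X_t=\big[b_0(t,X_t,\mu_t,\alpha_t)+b_1(t,X_t,m_t,\zeta_t)\big]\dd t+\sigma(t,X_t,\mu_t,\alpha_t)\,\dd W_t,
\end{equation}
with $\mu_t:=\Law(X_t)$ and $m_t:=\Law(X_t,\zeta_t)$. The value $V$ is the supremum of
\begin{equation}\label{eq:J}
J:=\E\int_0^T\big[L_0(t,X_t,\mu_t,\alpha_t)+L_1(t,X_t,m_t,\zeta_t)\big]\dd t+G(\mu_T).
\end{equation}
When $b_1=0$ and $L_1=0$, this is the general McKean--Vlasov control problem, in which one control acts on the drift, the volatility and the reward. The terms $b_1$ and $L_1$ add an interaction through the law of a control, as in \emph{extended} mean field control.

\medskip
The convergence of $V^N$ to $V$ was proved by Lacker \cite{Lacker}, by Djete, Possama\"i and Tan \cite{DPT} in the presence of common noise, and by Djete \cite{Djete} for the extended problem with a uniformly elliptic volatility. These works allow the volatility to be controlled. They rely on compactness and give no rate. Rates are available under additional structure. Germain, Pham and Warin \cite{GPW} assume that the limiting value function is smooth. Lauri\`ere and Tangpi \cite{LT} and Bayraktar and Horikawa \cite{BH} treat games with interaction through the controls under convexity conditions, the latter with controlled volatility.

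Without convexity, optimal controls need not be unique and $V$ need not be differentiable. The first algebraic rate in this situation is due to Cardaliaguet, Daudin, Jackson and Souganidis \cite{CDJS}. Daudin, Delarue and Jackson \cite{DDJ} improved it. They also conjectured that, for data which are Lipschitz for the $1$--Wasserstein distance, the right rate is that of the empirical measure of an independent sample, namely $N^{-1/d}$ for $d\ge3$. Under a semiconcavity assumption, Cecchin, Daudin, Jackson and Martini \cite{CDJM} obtained slower algebraic rates for an uncontrolled volatility which may be degenerate and non--constant; see also Bayraktar, Ekren and Zhang \cite{BEZ}. The conjecture was recently proved by Munoz \cite{Munoz} for the dynamics $\dd X^i_t=\alpha^i_t\dd t+\sqrt2\,\dd W^i_t$, with or without an additive common noise.

\medskip
The paper \cite{Munoz} is the closest to ours, and we take from it the idea of comparing each realization of the particle system with its own mean field flow. There, this flow is built explicitly by optimal transport. The mismatch between the drifts is smoothed by the heat semigroup, which leads to a Gronwall inequality with the integrable kernel $(t-s)^{-1/2}$. Two difficulties appear when the volatility is controlled. Firstly, the mismatch carries one more derivative, and the same computation gives the non--integrable kernel $(t-s)^{-1}$. Secondly, there is no fixed semigroup: the planner chooses the diffusion coefficient of each agent after seeing the fluctuations of the whole system, down to the distance between neighbouring agents.

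\medskip
We prove that the rate $N^{-1/d}$ nevertheless holds for any uniformly elliptic Lipschitz volatility $\sigma(t,x,\mu,a)$ (Theorems \ref{thm:path} and \ref{thm:rate}). Instead of constructing the mean field flow, we obtain it from the Hahn--Banach theorem and a fixed point argument. This reduces the problem to an inequality which must hold, along the particle system, simultaneously for all solutions of a family of Bellman equations on the torus. We prove this inequality by chaining, in the sense of Dudley \cite{Dudley}. A direct application of chaining would need three derivatives, which is more than the regularity theory of Bellman equations provides. Two observations replace the missing derivative.

The first one is that the solutions have the \emph{metric entropy} of a bounded set of $C^3$ functions (Proposition \ref{prop:entropy}). The reason is that the difference of two solutions solves a linear equation, and is therefore controlled by its values on a grid. This is in the spirit of the determining nodes of Foias and Temam \cite{FT} and of the sampling bounds of Collet and Eckmann \cite{CE}. The second one is that the fluctuations of the martingales in the chain are controlled by the suboptimality of the agents' actions, which enters the inequality with a favourable sign. Negative terms are used in a similar way in statistical learning; see Liang, Rakhlin and Sridharan \cite{LRS}.

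\medskip
Our setting is narrower than that of the qualitative theory in \cite{Djete} in several respects. The state space is the torus, the coefficients are Markovian, there is no common noise, and the law of the control $\alpha$ acting on the volatility does not enter the coefficients. In dimension two, our bound is within a factor $\sqrt{\log N}$ of the lower bound.

\medskip
Section \ref{sec:setting} contains the assumptions and the two control problems, and Section \ref{sec:main} the results. They are proved in Section \ref{sec:proofs} from one uniform estimate, which is established in Section \ref{sec:uniform}. The appendix gathers regularity and covering estimates.

\vspace{0.5em}
{\bf\large Notations}. $(i)$ We set $\T^d:=\R^d/\mathbb Z^d$. Functions on $\T^d$ are identified with periodic functions, and state processes are lifted to $\R^d$ whenever differences are taken. For a compact metric space $E$, $\Pc(E)$ is the set of probability measures on $E$, $\langle\varphi,\mu\rangle:=\int\varphi\,\dd\mu$, and
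\[
\Wc(\mu,\mu'):=\sup\big\{\langle\varphi,\mu-\mu'\rangle:\ \Lip(\varphi)\le1\big\}
\]
is the $1$--Wasserstein distance. Products carry the sum of the distances.

\medskip
\noindent$(ii)$ The supremum norm is $\|\cdot\|$, and $\|\cdot\|_I$ is the supremum norm on $I\x\T^d$. The parabolic distance between $(t,x)$ and $(t',x')$ is $|t-t'|^{1/2}+|x-x'|$. We write $\Av_i$ for $\frac1N\sum_{i=1}^N$, and
\[
\delta_{N,1}:=N^{-1/2},\qquad\delta_{N,2}:=N^{-1/2}\log(1+N),\qquad\delta_{N,d}:=N^{-1/d}\ \text{ for }d\ge3 .
\]

\section{The control problems}\label{sec:setting}

Let $d\ge1$ and $T>0$, and let $A$ and $U$ be nonempty compact metric spaces. The data are continuous functions
\begin{align*}
(b_0,\sigma,L_0)&:[0,T]\x\T^d\x\Pc(\T^d)\x A\longrightarrow\R^d\x\R^{d\x d}\x\R,\\
(b_1,L_1)&:[0,T]\x\T^d\x\Pc(\T^d\x U)\x U\longrightarrow\R^d\x\R,\qquad G:\Pc(\T^d)\longrightarrow\R .
\end{align*}

\begin{assumption}\label{ass}
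There are a constant $K\ge1$ and an integer $q\ge0$ such that:

$(i)$ the functions $b_0,\sigma,L_0,b_1,L_1,G$ are bounded by $K$;

$(ii)$ $G$ is $K$--Lipschitz, and each $\varphi\in\{b_0,\sigma,L_0,b_1,L_1\}$ satisfies, for all arguments in its domain,
\[
|\varphi(t,x,\mu,a)-\varphi(t',x',\mu',a)|\le K\big(|t-t'|^{1/2}+|x-x'|+\Wc(\mu,\mu')\big);
\]

$(iii)$ $\sigma\sigma^\top\ge K^{-1}\mathrm I_d$ everywhere;

$(iv)$ $U$ has diameter at most $K$ and, for each $\eps\in(0,1]$, is covered by at most $K\eps^{-q}$ balls of radius $\eps$.
\end{assumption}

Assumption \ref{ass} is in force throughout. Unless otherwise stated, $C$ denotes a constant which depends only on $(d,T,K)$ and may change from line to line.

\begin{remark}
Point $(iv)$ holds with $q=0$ if $U$ is finite, and it holds for compact subsets of $\R^q$. The integer $q$ matters only for the lower bound on $V^N-V$. The size of $A$ plays no role. Point $(iii)$ is the non--degeneracy condition of {\rm\cite{Djete}}.
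\end{remark}

\subsection{The $N$--agent problem}

An \emph{$N$--agent control} consists of a filtered probability space satisfying the usual conditions, an $\R^{Nd}$--valued Brownian motion $(W^1,\dots,W^N)$ of this filtration, initial states $X^1_0,\dots,X^N_0$ measurable at time $0$, and progressively measurable processes $(\alpha^i,\zeta^i)$ with values in $A\x U$. The system \eqref{eq:N} then has a unique strong solution, and the realized reward $\Jc^N$ is given by \eqref{eq:JN}. Open loop, closed loop and randomized controls are all covered.

For $\nu^1,\dots,\nu^N\in\Pc(\T^d)$, we let $V^N(\nu^1,\dots,\nu^N)$ be the supremum of $\E[\Jc^N]$ over the $N$--agent controls whose initial states have law $\nu^1\otimes\dots\otimes\nu^N$.

\subsection{The mean field problem}

Let $\nu\in\Pc(\T^d)$. A \emph{mean field control} $\kappa\in\Ac(\nu)$ consists of a filtered probability space satisfying the usual conditions, a $d$--dimensional Brownian motion $W$ of this filtration, an initial state $X_0$ of law $\nu$ measurable at time $0$, and a progressively measurable process $(\alpha,\zeta)$ with values in $A\x U$. By the usual contraction argument, \eqref{eq:MF} has a unique solution $X^\kappa$. We denote by $\mu^\kappa$ and $m^\kappa$ the associated flows and by $J(\kappa)$ the reward \eqref{eq:J}. The value is
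\[
V(\nu):=\sup_{\kappa\in\Ac(\nu)}J(\kappa).
\]

\section{Main results}\label{sec:main}

The first theorem applies to every $N$--agent control, whether it is close to optimal or not.

\begin{theorem}[Pathwise approximation]\label{thm:path}
There is a constant $C=C(d,T,K)$ with the following property. For every $N\ge1$ and every $N$--agent control, there is a random variable $Z\ge0$ such that
\begin{equation}\label{eq:tail}
\P\big(Z>C(\delta_{N,d}+\xi)\big)\le Ce^{-N\xi^2},\quad\text{for all }\xi\ge0,
\end{equation}
and such that, for almost every $\omega$ and every $\nu\in\Pc(\T^d)$, some $\kappa\in\Ac(\nu)$ satisfies
\begin{equation}\label{eq:path}
\int_0^T\Wc\big(m^\kappa_t,m^N_t(\omega)\big)\dd t+\Wc\big(\mu^\kappa_T,\mu^N_T(\omega)\big)+\big|J(\kappa)-\Jc^N(\omega)\big|\le Z(\omega)+C\,\Wc\big(\nu,\mu^N_0(\omega)\big).
\end{equation}
\end{theorem}

\begin{theorem}[Rate of convergence]\label{thm:rate}
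There are constants $C=C(d,T,K)$ and $C'=C'(d,T,K,q)$ such that, for all $N\ge1$ and $\nu^1,\dots,\nu^N\in\Pc(\T^d)$, with $\bar\nu:=\Av_i\nu^i$,
\begin{equation}\label{eq:rate}
-C'\delta_{N,d+q}\le V^N(\nu^1,\dots,\nu^N)-V(\bar\nu)\le C\delta_{N,d}.
\end{equation}
In particular, if $d\ge3$ and there is no interaction through the controls, or if $d\ge3$ and $U$ is finite, then
\[
\big|V^N(\nu^1,\dots,\nu^N)-V(\bar\nu)\big|\le CN^{-1/d}.
\]
\end{theorem}

\begin{proposition}[Optimality]\label{prop:sharp}
Under Assumption \ref{ass}, the order of the upper bound in \eqref{eq:rate} cannot be improved when $d\neq2$. When $d=2$, it cannot be improved by more than a factor $\sqrt{\log N}$. The order of the lower bound cannot be improved when $d+q\ge3$.
\end{proposition}

\begin{remark}\label{rem:main}
$(i)$ Theorem \ref{thm:path} approximates the joint empirical measure $m^N_t$ at a rate which does not depend on the dimension of $U$. For deterministic initial states, it also shows that no control achieves $\Jc^N>V(\mu^N_0)+C(\delta_{N,d}+\xi)$ with probability larger than $Ce^{-N\xi^2}$.

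\medskip
$(ii)$ In many applications, $b_1$ and $L_1$ are Lipschitz in $m$ for the pseudo--distance $\Wc(\mu,\mu')+\sum_{l=1}^{l_0}|\langle\varphi_l,m-m'\rangle|$, where $\mu,\mu'$ are the first marginals of $m,m'$ and the $\varphi_l$ are $1$--Lipschitz. Then \eqref{eq:rate} holds with $\delta_{N,d}$ on both sides, for any $q$, with $C'$ depending also on $l_0$.
\end{remark}

The last result turns any stability property of the mean field problem into a rate for the nearly optimal empirical flows. For a nonempty set $\Oc\subset C([0,T];\Pc(\T^d))$, typically the set of optimal flows, put $\dist(\mu,\Oc):=\inf_{\mu'\in\Oc}\int_0^T\Wc(\mu_t,\mu'_t)\dd t$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:rate}, let $\phi:\R_+\to\R_+$ be concave and non--decreasing, and suppose that $\dist(\mu^\kappa,\Oc)\le\phi(V(\bar\nu)-J(\kappa))$ for all $\kappa\in\Ac(\bar\nu)$. Then every $\eps$--optimal control for $V^N(\nu^1,\dots,\nu^N)$ satisfies
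\[
\E\big[\dist(\mu^N,\Oc)\big]\le C\delta_{N,d}+\phi\big(\eps+C\delta_{N,d}+C'\delta_{N,d+q}\big).
\]
\end{corollary}

\section{Proofs of the main results}\label{sec:proofs}

We use two results which are proved later: Proposition \ref{prop:reg} in Appendix \ref{app:reg}, and Proposition \ref{prop:unif} in Section \ref{sec:uniform}.

\subsection{The frozen problem and its Bellman equations}

Let $\Cc$ be the set of flows $\pi:[0,T]\to\Pc(\T^d)$ such that $\Wc(\pi_s,\pi_t)\le K(1+2\sqrt T)|t-s|^{1/2}$ for all $s,t$. This set is convex, and compact for uniform convergence.

Given $\kappa\in\Ac(\nu)$, $\pi\in\Cc$ and a Borel flow $n:[0,T]\to\Pc(\T^d\x U)$, let $Y=Y^{\kappa,\pi,n}$ solve the \emph{frozen} equation
\[
\dd Y_t=\big[b_0(t,Y_t,\pi_t,\alpha_t)+b_1(t,Y_t,n_t,\zeta_t)\big]\dd t+\sigma(t,Y_t,\pi_t,\alpha_t)\,\dd W_t,\qquad Y_0=X_0,
\]
and put $R(\kappa,\pi,n):=\E\int_0^T[L_0(t,Y_t,\pi_t,\alpha_t)+L_1(t,Y_t,n_t,\zeta_t)]\dd t$. The flow $(\Law(Y_t))_t$ belongs to $\Cc$, and $X^\kappa=Y^{\kappa,\mu^\kappa,m^\kappa}$. Doob's inequality and Gronwall's lemma give, uniformly in $\kappa$,
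\begin{equation}\label{eq:stab}
\E\Big[\sup_{s\le t}\big|Y^{\kappa,\pi,n}_s-Y^{\kappa,\pi',n'}_s\big|^2\Big]\le C\int_0^t\Wc(\pi_s,\pi'_s)^2\dd s+C\Big(\int_0^t\Wc(n_s,n'_s)\dd s\Big)^2 .
\end{equation}
Two controls in $\Ac(\nu)$ can be \emph{mixed}, by choosing one of them with a coin tossed at time $0$. For fixed $(\pi,n)$, the law of $(Y,\alpha,\zeta)$ under the mixture is the corresponding convex combination.

\medskip
For a parameter $\lambda\ge1$ and $t<T$, define
\begin{equation}\label{eq:weights}
\psi(t):=(T-t)^{-1/2},\qquad\rho(t):=\min\big\{(T-t)^{1/2},\lambda^{-1/2}\big\},\qquad\Gamma(t):=\lambda^{1/2}e^{\lambda(T-t)}/\rho(t).
\end{equation}
Then $\Gamma\ge1$ and $\int_t^T\Gamma(s)\dd s\le3e^{\lambda(T-t)}$. Fix $z_0\in U$. We call \emph{test data} any tuple $(\pi,n,f,g,c)$ in which:
\begin{itemize}
\item $\pi\in\Cc$, the flow $n$ is Lipschitz in time, and $c\in[-1,1]$;
\item $f:[0,T]\x\T^d\x U\to\R$ is Lipschitz, $f(t,0,z_0)=0$, and $\Lip(f(t,\cdot))\le\Gamma(t)$ for $t<T$;
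\item $g:\T^d\to\R$ is $1$--Lipschitz and $g(0)=0$.
\end{itemize}
No bound is imposed on the Lipschitz constants in time of $n$ and $f$. Let $u$ be the value function of the standard control problem with the frozen dynamics, the running reward
\[
cL_0(t,x,\pi_t,a)+cL_1(t,x,n_t,z)+f(t,x,z),
\]
and the terminal reward $g$. By Theorem \ref{thm:pde}$(i)$, $u$ is continuous on $[0,T]\x\T^d$ and is a classical solution on $[0,T)\x\T^d$ of
\begin{equation}\label{eq:bellman}
\partial_tu+\max_{a\in A}\big\{\Lc^{\pi_t,a}_tu+cL_0(t,x,\pi_t,a)\big\}+h=0,
\end{equation}
where
\begin{align}
\Lc^{\mu,a}_tu&:=\tfrac12\Tr\big[\sigma\sigma^\top(t,x,\mu,a)\nabla^2u\big]+b_0(t,x,\mu,a)\cdot\nabla u,\nonumber\\
h(t,x)&:=\max_{z\in U}\big\{b_1(t,x,n_t,z)\cdot\nabla u(t,x)+cL_1(t,x,n_t,z)+f(t,x,z)\big\}.\label{eq:h}
\end{align}
We denote by $\Theta$ the set of all quadruples $\theta=(u,h,\pi,c)$ obtained from test data. It is deterministic and does not depend on $N$.

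\begin{proposition}[Estimates]\label{prop:reg}
One can choose $\lambda=\lambda(d,T,K)$ so that every $\theta\in\Theta$ satisfies, for $t<T$,
\begin{equation}\label{eq:reg}
|u|+|\nabla u|\le C,\qquad|\partial_tu|+|\nabla^2u|+|h|+\Lip(h(t,\cdot))\le C\psi(t),
\end{equation}
and, for all $x\in\T^d$, $a\in A$ and $\mu\in\Pc(\T^d)$,
\begin{equation}\label{eq:super}
\partial_tu+\Lc^{\mu,a}_tu+cL_0(t,x,\mu,a)+h\le\tfrac12\Gamma(t)\Wc(\pi_t,\mu).
\end{equation}
\end{proposition}

From now on $\lambda$ has this value, so that $\Gamma\le C\psi$. Fix an $N$--agent control, and write $L^i_0(t)$, $b^i_1(t)$ and $\sigma^i(t)$ for the coefficients of agent $i$ in \eqref{eq:N}--\eqref{eq:JN}. For $\theta\in\Theta$ and $I=[s,s']\subset[0,T]$, set
\begin{equation}\label{eq:S}
S_I(\theta):=\Av_i\Big\{u(s',X^i_{s'})-u(s,X^i_s)+\int_I\big[cL^i_0(t)+h(t,X^i_t)-b^i_1(t)\cdot\nabla u(t,X^i_t)\big]\dd t\Big\}.
\end{equation}
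This expression contains no stochastic integral, so it is defined pathwise for all $\theta$ at once.

\begin{proposition}[Uniform supermartingale inequality]\label{prop:unif}
There is a random variable $Z_0>0$ satisfying \eqref{eq:tail} such that, almost surely,
\[
S_{[0,T]}(\theta)\le Z_0+\frac12\int_0^T\Gamma(t)\Wc(\pi_t,\mu^N_t)\dd t,\quad\text{for all }\theta=(u,h,\pi,c)\in\Theta .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:path}}

Fix $\nu$, and fix an $\omega$ for which Proposition \ref{prop:unif} holds. Thus $m^N$, $\mu^N$ and $R^N$ are deterministic in this proof. For $\kappa\in\Ac(\nu)$ and $\pi\in\Cc$, with $Y:=Y^{\kappa,\pi,m^N}$, define
\[
\Delta(\kappa,\pi):=\int_0^T\Gamma(t)\Wc\big(\Law(Y_t,\zeta_t),m^N_t\big)\dd t+\Wc\big(\Law(Y_T),\mu^N_T\big)+\big|R(\kappa,\pi,m^N)-R^N\big| .
\]
This quantity is bounded, and it is convex with respect to the mixing of controls. By \eqref{eq:stab}, it is Lipschitz in $\pi$, uniformly in $\kappa$.

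\medskip
\emph{Step 1: duality.} We claim that, with $Z_1:=Z_0+C\Wc(\nu,\mu^N_0)$,
\begin{equation}\label{eq:dual}
\inf_{\kappa\in\Ac(\nu)}\Delta(\kappa,\pi)\le Z_1+\frac12\int_0^T\Gamma(t)\Wc(\pi_t,\mu^N_t)\dd t,\quad\text{for all }\pi\in\Cc .
\end{equation}
Let $\eps>0$. By the Arzel\`a--Ascoli theorem, there are $1$--Lipschitz functions $\varphi_1,\dots,\varphi_{l_0}$ on $\T^d\x U$, vanishing at $(0,z_0)$, such that $\Wc(m,m')\le\eps+\max_l|\langle\varphi_l,m-m'\rangle|$ for all $m,m'$. Choose $g_1,\dots,g_{l_0}$ in the same way on $\T^d$. Equip $\R^{l_0}$ with the maximum norm, and equip
\[
E:=L^1\big(\Gamma(t)\dd t;\R^{l_0}\big)\x\R^{l_0}\x\R
\]
with the sum of the three norms. By mixing, the points
\[
\Big(\big(\E[\varphi_l(Y_t,\zeta_t)]\big)_{l,t},\ \big(\E[g_l(Y_T)]\big)_l,\ R(\kappa,\pi,m^N)\Big),\qquad\kappa\in\Ac(\nu),
\]
form a convex subset of $E$. Up to an error $C\eps$, $\inf_\kappa\Delta(\kappa,\pi)$ is the distance from this set to the point $((\langle\varphi_l,m^N_t\rangle)_{l,t},(\langle g_l,\mu^N_T\rangle)_l,R^N)$.

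By the Hahn--Banach theorem, there are Borel functions $p_l$ and numbers $p'_l,c$, with $\sum_l|p_l(t)|\le\Gamma(t)$, $\sum_l|p'_l|\le1$ and $|c|\le1$, such that $f:=\sum_lp_l\varphi_l$ and $g:=\sum_lp'_lg_l$ satisfy
\begin{equation}\label{eq:HB}
\inf_\kappa\Delta(\kappa,\pi)\le C\eps+F^N-\sup_\kappa F(\kappa),
\end{equation}
where
\begin{align*}
F^N&:=\int_0^T\langle f(t,\cdot),m^N_t\rangle\dd t+\langle g,\mu^N_T\rangle+cR^N,\\
F(\kappa)&:=\E\Big[\int_0^Tf(t,Y_t,\zeta_t)\dd t+g(Y_T)\Big]+cR(\kappa,\pi,m^N).
\end{align*}
We may assume that the $p_l$ are Lipschitz. Indeed, it suffices to mollify $p_l/\Gamma$ and to replace $\Gamma$ by its minimum with a large constant. This changes $p_l$ arbitrarily little in $L^1$, and so changes $F^N$ and $F(\kappa)$ arbitrarily little, uniformly in $\kappa$. Mollifying $m^N$ in time, we also find a Lipschitz flow $n$ with $\int_0^T\Wc(n_t,m^N_t)\dd t\le\eps$. Then $(\pi,n,f,g,c)$ are test data. Let $\theta=(u,h,\pi,c)\in\Theta$ be the associated quadruple.

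If $m^N$ were replaced by $n$ in the definitions of $Y$ and $F(\kappa)$, the supremum of $F(\kappa)$ would be $\langle u(0,\cdot),\nu\rangle$. Hence \eqref{eq:stab} gives
\[
\sup_\kappa F(\kappa)\ge\langle u(0,\cdot),\nu\rangle-C\eps .
\]
On the other hand, taking $z=\zeta^i_t$ in \eqref{eq:h} gives
\[
h(t,X^i_t)-b^i_1(t)\cdot\nabla u(t,X^i_t)\ge cL_1(t,X^i_t,m^N_t,\zeta^i_t)+f(t,X^i_t,\zeta^i_t)-C\Wc(n_t,m^N_t),
\]
and therefore $F^N\le\langle u(0,\cdot),\mu^N_0\rangle+S_{[0,T]}(\theta)+C\eps$. We insert these two bounds in \eqref{eq:HB}, use Proposition \ref{prop:unif} and $|\nabla u|\le C$, and let $\eps\to0$. This proves \eqref{eq:dual}.

\medskip
\emph{Step 2: fixed point.} For $\pi\in\Cc$, let $\Phi(\pi)$ be the set of $\pi'\in\Cc$ for which there is a sequence $(\kappa_l)\subset\Ac(\nu)$ such that
\[
\sup_t\Wc\big(\Law(Y^{\kappa_l,\pi,m^N}_t),\pi'_t\big)\to0\quad\text{and}\quad\limsup_l\Delta(\kappa_l,\pi)\le Z_1+\frac12\int_0^T\Gamma(t)\Wc(\pi_t,\mu^N_t)\dd t .
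\]
The set $\Phi(\pi)$ is nonempty by \eqref{eq:dual} and the compactness of $\Cc$. It is convex by mixing. Since \eqref{eq:stab} is uniform in $\kappa$, a diagonal argument shows that the graph of $\Phi$ is closed. Moreover, $\Cc$ is a compact convex subset of a normed space, namely the continuous paths of signed measures with the uniform bounded--Lipschitz norm. The Kakutani--Fan--Glicksberg theorem \cite{Glicksberg} thus provides $\pi\in\Phi(\pi)$.

Let $(\kappa_l)$ be a corresponding sequence, and write $\Delta_l:=\Delta(\kappa_l,\pi)$. Taking first marginals does not increase $\Wc$, so $\int_0^T\Gamma(t)\Wc(\pi_t,\mu^N_t)\dd t\le\liminf_l\Delta_l$. It follows that $\limsup_l\Delta_l\le2Z_1$.

\medskip
\emph{Step 3: return to the McKean--Vlasov equation.} Write $Y^l:=Y^{\kappa_l,\pi,m^N}$, and set
\[
\eps_l:=\sup_t\Wc(\Law(Y^l_t),\pi_t),\qquad y_l(t):=\E\Big[\sup_{s\le t}|X^{\kappa_l}_s-Y^l_s|^2\Big]^{1/2}.
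\]
We have
\[
\Wc(\mu^{\kappa_l}_t,\pi_t)\le y_l(t)+\eps_l,\qquad\Wc(m^{\kappa_l}_t,m^N_t)\le y_l(t)+\Wc\big(\Law(Y^l_t,\zeta_t),m^N_t\big).
\]
As $\Gamma\ge1$, \eqref{eq:stab} gives $y_l(t)^2\le C\int_0^ty_l(s)^2\dd s+C(\eps_l+\Delta_l)^2$. Hence $y_l(T)\le C(\eps_l+\Delta_l)$. By the Lipschitz continuity of the rewards, the left--hand side of \eqref{eq:path} for $\kappa=\kappa_l$ is at most $C(\eps_l+\Delta_l)$. Since $\eps_l\to0$ and $Z_1>0$, this is at most $3CZ_1$ for large $l$. The theorem follows, with $Z$ a constant multiple of $Z_0$. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

\emph{Upper bound.} Theorem \ref{thm:path} with $\nu=\bar\nu$ gives $\Jc^N\le V(\bar\nu)+Z+C\Wc(\bar\nu,\mu^N_0)$ almost surely. By \eqref{eq:tail}, $\E[Z]\le C\delta_{N,d}$. By Lemma \ref{lem:emp}, $\E[\Wc(\bar\nu,\mu^N_0)]\le C\delta_{N,d}$. It remains to take expectations.

\medskip
\emph{Lower bound.} This is the classical coupling argument. Let $\kappa\in\Ac(\bar\nu)$, with underlying probability $\P$. Under $\P^i:=\frac{\dd\nu^i}{\dd\bar\nu}(X_0)\cdot\P$, the process $W$ is still a Brownian motion and $X_0$ has law $\nu^i$. Moreover $\Av_i\P^i=\P$.

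Under $\P^1\otimes\dots\otimes\P^N$, let $(\bar X^i,W^i,\alpha^i,\zeta^i)$ be the copy of $(X^\kappa,W,\alpha,\zeta)$ on the $i$--th factor. These copies are independent, and each of them solves the frozen equation with flows $(\mu^\kappa,m^\kappa)$. The measure $\bar m^N_t:=\Av_i\delta_{(\bar X^i_t,\zeta^i_t)}$ has mean $m^\kappa_t$. Let $(X^i)$ solve \eqref{eq:N} with the same initial states, noises and controls. Since $\Wc(m^N_t,\bar m^N_t)\le\Av_i|X^i_t-\bar X^i_t|$, Gronwall's lemma and Lemma \ref{lem:emp} give
\[
\Av_i\E\Big[\sup_{t\le T}|X^i_t-\bar X^i_t|^2\Big]\le C\int_0^T\E\big[\Wc(\bar m^N_t,m^\kappa_t)^2\big]\dd t\le C'\delta_{N,d+q}^2 .
\]
The rewards are Lipschitz, so $|\E[\Jc^N]-J(\kappa)|\le C'\delta_{N,d+q}$. We conclude by taking the supremum over $\kappa$. For Remark \ref{rem:main}$(ii)$, use the same argument with the pseudo--distance given there, and note that each $\langle\varphi_l,\bar m^N_t\rangle$ has variance at most $C/N$. \qed

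\subsection{Proofs of Proposition \ref{prop:sharp} and Corollary \ref{cor}}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
As in \cite{DDJ}, the obstruction comes from the approximation of a density by $N$ atoms. Take $b_0=b_1=0$, $L_0=0$, $\sigma=\mathrm I_d$, and $\nu^i=\mathrm{Leb}$ for all $i$.

If $L_1=0$ and $G=\Wc(\cdot,\mathrm{Leb})$, then $V=0$, while $V^N$ is the expected distance between $\mathrm{Leb}$ and the empirical measure of $N$ independent uniform points. This is at least $cN^{-1/d}$, because $N$ balls of radius $2cN^{-1/d}$ cover at most half of the torus when $c$ is small. It is at least $cN^{-1/2}$ for $d=1$ by the central limit theorem, and at least $c(\log N/N)^{1/2}$ for $d=2$ by \cite{AKT,BL}.

Next take $U=[0,1]^q$, $G=0$ and $L_1=-\Wc(m,\mathrm{Leb}\otimes\mathrm{Leb})$. An independent uniform control $\zeta$, constant in time, shows that $V=0$. The same volume argument gives $V^N\le-cN^{-1/(d+q)}$.
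\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $Z':=Z+C\Wc(\bar\nu,\mu^N_0)$. By Theorem \ref{thm:path}, almost surely, $V(\bar\nu)-\Jc^N+Z'\ge0$ and
\[
\dist(\mu^N,\Oc)\le Z'+\phi\big(V(\bar\nu)-\Jc^N+Z'\big).
\]
The result follows from Jensen's inequality and the lower bound in \eqref{eq:rate}.
\end{proof}

\section{A uniform estimate over solutions of Bellman equations}\label{sec:uniform}

This section contains the proof of Proposition \ref{prop:unif}.

\subsection{Main ideas of the proof}

The following discussion is informal and is not used later. For a fixed $\theta$, It\^o's formula and \eqref{eq:super} give
\[
S_{[0,T]}(\theta)-\frac12\int_0^T\Gamma(t)\Wc(\pi_t,\mu^N_t)\dd t=M(\theta)-D(\theta).
\]
Here $M(\theta)$ is a martingale of size $N^{-1/2}$, and $D(\theta)\ge0$ measures how far the agents' actions are from being optimal for $u$. We need a bound on the supremum over $\theta$.

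Suppose for a moment that the functions $u$ were bounded in a parabolic $C^3$ norm. On a time interval of length $r^2$, they could then be described up to an error $r^3$ with $r^{-d}$ bits. Two successive approximations would differ by a function with gradient of size $r^2$, whose martingale over this interval has size $r^3N^{-1/2}$. After a union bound and a sum over the $r^{-2}$ intervals, the scale $r$ would contribute $r(Nr^d)^{-1/2}$. Summing over dyadic $r\ge N^{-1/d}$ would give $\delta_{N,d}$.

\paragraph*{Strategy: 1--entropy} Section \ref{sec:entropy} shows that $r^{-d}$ bits are enough even without the third derivative. If two solutions are known to be close, and if they are much closer on a grid, then the Krylov--Safonov estimate for their difference forces them to be much closer everywhere. Each refinement therefore costs a bounded number of bits per grid point.

\paragraph*{Strategy: 2--concentration and chaining} This argument gives no bound of order $r^2$ on the gradients. Section \ref{sec:conc} does without it: the martingale part of a bounded process is controlled by the bound and by the total variation of the drift. This total variation is in turn controlled by $D$. In Section \ref{sec:chain}, the resulting errors are absorbed by the term $-D(\theta)$.

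\subsection{Metric entropy of the set of solutions}\label{sec:entropy}

For $k\ge0$, put $r_k:=2^{-k}$. Let $\Ic_k$ be the family of intervals
\[
I_{k,j}:=\big[T-jTr_k^2,\ T-(j-1)Tr_k^2\big],\qquad1\le j\le4^k .
\]
For $I=I_{k,j}$, let $I^+:=I_{k,j}\cup I_{k,j-1}$ if $j\ge2$, and $I^+:=I$ if $j=1$. The accuracy attached to $I$ is
\[
\eta_I:=r_k^2j^{-1/2}+r_kj^{-2}.
\]
It is of order $r_k^3$ away from $T$, and of order $r_k$ next to $T$. Since $\int_{I^+}\psi\le Cr_kj^{-1/2}$, we have
\begin{equation}\label{eq:eta}
r_k^3+r_k\int_{I^+}\psi(t)\dd t\le C\eta_I,\qquad\sum_{I\in\Ic_k}\eta_I\le4r_k .
\end{equation}
For $k\ge1$, the \emph{parent} $\hat I$ of $I=I_{k,j}$ is the interval of $\Ic_{k-1}$ containing it. The \emph{predecessors} of $I$ are its parent and, if $j\ge2$, the parent of $I_{k,j-1}$. They cover $I^+$. A predecessor $I'=I_{k-1,j'}$ satisfies $j'\ge j/8$, and hence
\begin{equation}\label{eq:pred}
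\eta_{I'}\le128\,\eta_I .
\end{equation}
For $I\in\Ic_k$, define a pseudo--distance on $\Theta$ by
\[
\mathbf d_I(\theta,\theta'):=\frac1{r_k}\Big(|c-c'|+\sup_{t\in I}\Wc(\pi_t,\pi'_t)\Big)+\frac1{\eta_I}\Big(\|u-u'\|_I+\sup_{s,s'\in I}\Big\|\int_s^{s'}(h-h')(t,\cdot)\dd t\Big\|\Big).
\]
By \eqref{eq:pred}, $\mathbf d_I\le128\,\mathbf d_{\hat I}$. Finally, put $d_*:=\max\{d,5/3\}$.

\begin{proposition}[Entropy]\label{prop:entropy}
There is $C_0=C_0(d,T,K)$ such that, for all $k\ge0$ and $I\in\Ic_k$, there is a finite set $\Nc_I\subset\Theta$ satisfying
\[
\log|\Nc_I|\le C_02^{kd_*}\qquad\text{and}\qquad\sup_{\theta\in\Theta}\min_{\theta'\in\Nc_I}\mathbf d_I(\theta,\theta')\le C_0 .
\]
\end{proposition}

\begin{proof}
We use two large integers $B$ and $\Lambda$, chosen below. In Steps 1 and 2, the constants $C$ do not depend on them.

\medskip
\emph{Step 1: labels.} Let $I\in\Ic_k$ and $r:=r_k$. We attach to each $\theta\in\Theta$ an \emph{$I$--label}, which has two parts.

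By Lemma \ref{lem:cover}, the H\"older continuity of the flows in $\Cc$, \eqref{eq:reg} and \eqref{eq:eta}, there is a partition of $\Theta$ into at most $\exp(C2^{kd_*})$ classes such that two members of the same class satisfy
\begin{equation}\label{eq:label}
|c-c'|+\sup_{t\in I^+}\Wc(\pi_t,\pi'_t)\le Cr,\qquad\sup_{s,s'\in I^+}\Big\|\int_s^{s'}(h-h')(t,\cdot)\dd t\Big\|\le C\eta_I .
\end{equation}
The first part of the label is the class of $\theta$.

Next, fix a grid of at most $C\Lambda^{d+2}2^{kd}$ points of $I\x\T^d$ such that every point of $I\x\T^d$ is within parabolic distance $r/\Lambda$ of the grid. The second part of the label is the list of the integers $\lfloor u(t,x)/\eta_I\rfloor$, \emph{taken modulo} $128B+2$, as $(t,x)$ runs through the grid.

Call \emph{ancestors} of $I$ the interval $I$ itself, its predecessors, their predecessors, and so on. Write $\theta\sim_I\theta'$ if $\theta$ and $\theta'$ have the same $I'$--label for every ancestor $I'$ of $I$.

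\medskip
\emph{Step 2: the labels determine the solution.} We prove by induction on $k$ that, for suitable $B$ and $\Lambda$,
\begin{equation}\label{eq:induction}
I\in\Ic_k\ \text{ and }\ \theta\sim_I\theta'\quad\Longrightarrow\quad\|u-u'\|_I\le B\eta_I .
\end{equation}
For $k=0$, this follows from \eqref{eq:reg} if $B$ is large. Let $k\ge1$, $I=I_{k,j}$ and $\theta\sim_I\theta'$, and write $\eta:=\eta_I$. The induction hypothesis for the predecessors of $I$, together with \eqref{eq:pred}, gives
\begin{equation}\label{eq:coarse}
\|u-u'\|_{I^+}\le128B\eta .
\end{equation}
At a grid point, the integers $\lfloor u/\eta\rfloor$ and $\lfloor u'/\eta\rfloor$ therefore differ by at most $128B+1$. They are congruent modulo $128B+2$, so they are equal. Thus
\begin{equation}\label{eq:grid}
|u-u'|\le\eta\quad\text{on the grid.}
\end{equation}

If $j\le2$, then $\eta\ge r/4$. By \eqref{eq:reg}, the oscillation of $u$ or $u'$ on the product of $I$ with a ball of radius $r$ is at most $Cr+C\int_I\psi\le Cr$. So \eqref{eq:grid} gives $\|u-u'\|_I\le C\eta$.

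Now let $j\ge3$. On $I^+$ we have $T-t\ge jTr^2/3$, and so
\begin{equation}\label{eq:rpsi}
r\psi(t)\le Cj^{-1/2}\le C\eta r^{-2}.
\end{equation}
The difference $H:=h-h'$ is not small pointwise, so we remove it with a corrector. Let $\varrho_r$ be a standard mollifier supported in the ball of radius $r$, let $t^+$ be the right endpoint of $I^+$, and set
\[
\chi(t,\cdot):=\varrho_r*\int_t^{t^+}H(s,\cdot)\dd s,\qquad v:=u-u'-\chi .
\]
By \eqref{eq:label}, \eqref{eq:reg} and \eqref{eq:rpsi}, on $I^+\x\T^d$,
\begin{equation}\label{eq:chi}
|\chi|+r|\nabla\chi|+r^2|\nabla^2\chi|\le C\eta,\qquad|H+\partial_t\chi|=|H-\varrho_r*H|\le C\eta r^{-2}.
\end{equation}
Replacing $(\pi',c')$ by $(\pi,c)$ in the equation \eqref{eq:bellman} for $u'$ creates an error of at most $Cr\psi(t)\le C\eta r^{-2}$, by \eqref{eq:label} and \eqref{eq:reg}. After this replacement, the difference of the two maxima in the equations for $u$ and $u'$ lies between $\min_a\Lc^{\pi_t,a}_t(u-u')$ and $\max_a\Lc^{\pi_t,a}_t(u-u')$. It is thus a convex combination of these two numbers. Subtracting the equations and using \eqref{eq:chi}, we find Borel coefficients $\hat a$ and $\hat b$, with $(2K)^{-1}\mathrm I_d\le\hat a\le K^2\mathrm I_d$ and $|\hat b|\le K$, such that
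\[
\big|\partial_tv+\Tr[\hat a\nabla^2v]+\hat b\cdot\nabla v\big|\le C\eta r^{-2}\quad\text{on }I^+\x\T^d .
\]
We rescale space by $r$ and time by $r^2$, and apply Theorem \ref{thm:pde}$(iii)$. By \eqref{eq:coarse} and \eqref{eq:chi}, the values of $v$ at two points of $I\x\T^d$ at parabolic distance at most $r/\Lambda$ differ by at most $C\Lambda^{-\alpha_0}(B+1)\eta$. Together with \eqref{eq:grid} and \eqref{eq:chi}, this gives
\[
\|u-u'\|_I\le C\eta+C\Lambda^{-\alpha_0}(B+1)\eta .
\]
We first choose $B\ge C+1$, with $C$ the largest of the constants above. We then choose $\Lambda$ so that $C\Lambda^{-\alpha_0}(B+1)\le1$. This proves \eqref{eq:induction}.

\medskip
\emph{Step 3: counting.} By induction on $l$, the ancestors of $I_{k,j}$ in $\Ic_{k-l}$ have index $\lceil j4^{-l}\rceil$ or $\lceil j4^{-l}\rceil-1$. So there are at most two ancestors at each level. The number of classes of $\sim_I$ is therefore at most $\exp(C\sum_{l\le k}2^{ld_*})\le\exp(C2^{kd_*})$. Let $\Nc_I$ contain one element of each class. The conclusion follows from \eqref{eq:label} and \eqref{eq:induction}.
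\end{proof}

\subsection{A concentration inequality}\label{sec:conc}

In the next lemma, the processes need not be independent and no bound on their brackets is assumed.

\begin{lemma}\label{lem:conc}
Let $Y^1,\dots,Y^N$ be continuous semimartingales on $I=[s,s']$, with $|Y^i|\le1$ and $\dd Y^i_t=y^i_t\dd t+\dd M^i_t$. Suppose that the continuous local martingales $M^i$ start from $0$ and satisfy $\langle M^i,M^{i'}\rangle=0$ for $i\ne i'$. Then, for every $\gamma\in(0,1/2]$,
\[
\P\Big(\big|\Av_iM^i_{s'}\big|>2\gamma\Big(1+\Av_i\int_I|y^i_t|\dd t\Big)\Big)\le2e^{-N\gamma^2}.
\]
\end{lemma}

\begin{proof}
By It\^o's formula, each factor of
\[
\mathcal E_t:=\prod_{i=1}^N\frac{1+\gamma Y^i_t}{1+\gamma Y^i_s}\exp\Big(-\int_s^t\frac{\gamma y^i_\tau}{1+\gamma Y^i_\tau}\dd\tau\Big)
\]
is a positive local martingale, and the factors are pairwise orthogonal. Hence $\mathcal E$ is a positive local martingale and $\E[\mathcal E_{s'}]\le1$. For $|x|\le1/2$, we have $x-x^2\le\log(1+x)\le x$ and $|(1+x)^{-1}-1|\le2|x|$. Consequently
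\[
\log\mathcal E_{s'}\ge N\gamma\Av_iM^i_{s'}-N\gamma^2\Big(1+2\Av_i\int_I|y^i_t|\dd t\Big).
\]
If $\Av_iM^i_{s'}>2\gamma(1+\Av_i\int_I|y^i_t|\dd t)$, then $\log\mathcal E_{s'}>N\gamma^2$. By Markov's inequality, this has probability at most $e^{-N\gamma^2}$. The same argument applies to $-Y^i$.
\end{proof}

We return to the particle system. For $\theta\in\Theta$, set
\[
\beta^i_\theta(t):=\big(\partial_tu+\Lc^{\mu^N_t,\alpha^i_t}_tu+h\big)(t,X^i_t)+cL^i_0(t).
\]
For each deterministic $\theta$, It\^o's formula applies up to time $T$ thanks to \eqref{eq:reg}. It gives, almost surely,
\begin{equation}\label{eq:ito}
S_I(\theta)=\Av_i\int_I\beta^i_\theta(t)\dd t+M_I(\theta),\qquad M_I(\theta):=\Av_i\int_I\nabla u(t,X^i_t)\cdot\sigma^i(t)\dd W^i_t .
\end{equation}
For $I=[s,s']$, we also put $\Xi_I:=\Av_i\int_I\psi(t)|X^i_t-X^i_s|\dd t$.

\begin{lemma}\label{lem:pair}
Let $k\ge0$ and $I\in\Ic_k$, and let $\theta,\theta'\in\Theta$ satisfy $\mathbf d_I(\theta,\theta')\le129\,C_0$.

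$(i)$ For every $\omega$, $|S_I(\theta)-S_I(\theta')|\le C(\eta_I+\Xi_I)$.

$(ii)$ For every $\gamma\in(0,1/2]$, with probability at least $1-2e^{-N\gamma^2}$,
\begin{equation}\label{eq:link}
|M_I(\theta)-M_I(\theta')|\le C\gamma\Big(\eta_I+\Xi_I+\Av_i\int_I|\beta^i_\theta(t)-\beta^i_{\theta'}(t)|\dd t\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $I=[s,s']$, $v:=u-u'$ and $H:=h-h'$. Define
\begin{align*}
Y^i_t&:=v(t,X^i_t)+\int_s^tH(\tau,X^i_s)\dd\tau,\\
\ell^i_t&:=(c-c')L^i_0(t)+H(t,X^i_t)-H(t,X^i_s)-b^i_1(t)\cdot\nabla v(t,X^i_t).
\end{align*}
By the definition of $\mathbf d_I$, $|Y^i|\le C\eta_I$. The interpolation inequality $\|\nabla v(t,\cdot)\|^2\le C\|v(t,\cdot)\|\,\|\nabla^2v(t,\cdot)\|$, together with \eqref{eq:reg} and \eqref{eq:eta}, gives
\[
\int_I\|\nabla v(t,\cdot)\|\dd t\le C\Big(\eta_Ir_k^2\int_I\psi(t)\dd t\Big)^{1/2}\le C\eta_I .
\]
Moreover $|c-c'|\,|I|\le Cr_k^3\le C\eta_I$ and $\Lip(H(t,\cdot))\le C\psi(t)$. Hence $\Av_i\int_I|\ell^i_t|\dd t\le C(\eta_I+\Xi_I)$. Point $(i)$ now follows from the identity
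\[
S_I(\theta)-S_I(\theta')=\Av_i\Big\{Y^i_{s'}-Y^i_s+\int_I\ell^i_t\dd t\Big\}.
\]
By It\^o's formula,
\[
\dd Y^i_t=\big(\beta^i_\theta(t)-\beta^i_{\theta'}(t)-\ell^i_t\big)\dd t+\nabla v(t,X^i_t)\cdot\sigma^i(t)\dd W^i_t .
\]
Point $(ii)$ is Lemma \ref{lem:conc} applied to the processes $Y^i/(C\eta_I)$.
\end{proof}

\begin{lemma}\label{lem:Xi}
For each $k\ge0$, with probability at least $1-e^{-2N}$, one has $\sum_{I\in\Ic_k}\Xi_I\le Cr_k$.
\end{lemma}

\begin{proof}
The drifts contribute at most $Cr_k^2$ to the sum. For $t\in I=[s,s']\in\Ic_k$, let $\mathbf M_t:=(\int_s^t\sigma^i\dd W^i)_{i\le N}\in\R^{Nd}$. For all $p\in\R^{Nd}$, we have $\E[e^{p\cdot\mathbf M_t}]\le e^{K^2Tr_k^2|p|^2/2}$. We integrate in $p$ against the centred Gaussian law with covariance $(2K^2Tr_k^2)^{-1}\mathrm I_{Nd}$, and obtain
\[
\E\big[\exp\big(|\mathbf M_t|^2/(4K^2Tr_k^2)\big)\big]\le2^{Nd/2}.
\]
By Jensen's inequality, the same bound holds with $|\mathbf M_t|$ replaced by its average for the probability measure $\psi(t)\dd t/(2\sqrt T)$. By Markov's inequality, this average is at most $Cr_k\sqrt N$ outside an event of probability $e^{-2N}$. It remains to note that $\Av_i|\mathbf M^i_t|\le N^{-1/2}|\mathbf M_t|$.
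\end{proof}

\subsection{Chaining: proof of Proposition \ref{prop:unif}}\label{sec:chain}

For $\theta=(u,h,\pi,c)\in\Theta$, write
\[
e_\theta(t):=\tfrac12\Gamma(t)\Wc(\pi_t,\mu^N_t),\qquad Q(\theta):=S_{[0,T]}(\theta)-\int_0^Te_\theta(t)\dd t .
\]
It is enough to find, for each $\xi>0$, an event $\Omega_\xi$ such that
\begin{equation}\label{eq:goal}
\P(\Omega_\xi^c)\le Ce^{-N\xi^2}\qquad\text{and}\qquad\sup_{\theta\in\Theta}Q(\theta)\le C(\delta_{N,d}+\xi)\ \text{ on }\Omega_\xi .
\end{equation}
Indeed, one then takes $Z_0:=C(\delta_{N,d}+\xi_*)$, where $\xi_*(\omega)$ is the smallest positive integer multiple $\xi$ of $N^{-1/2}$ for which $\omega\in\Omega_\xi$.

\medskip
\emph{Step 1: choice of the scales.} For $k\ge1$, call \emph{link of level $k$} any triple $(I,\theta,\theta')$ with $I\in\Ic_k$, $\theta\in\Nc_I$, $\theta'\in\Nc_{\hat I}$ and $\mathbf d_I(\theta,\theta')\le129\,C_0$. By Proposition \ref{prop:entropy}, there is $C_1=C_1(d,T,K)\ge1$ such that the number of links of level $k$ is at most $2^{-k}\exp(C_12^{kd_*})$. Put
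\[
\gamma_k:=\big(C_12^{kd_*}/N\big)^{1/2}+\xi .
\]
Let $\eps_0=\eps_0(d,T,K)\in(0,1/4]$ be a small constant, chosen in Step 4. Let $k_*$ be the largest integer $k\ge0$ such that
\[
\big(C_12^{kd_*}/N\big)^{1/2}\le\eps_0\qquad\text{and}\qquad2^k\xi\le\eps_0 .
\]
If there is no such integer, then $\delta_{N,d}+\xi$ is bounded below by a positive constant. In that case \eqref{eq:goal} holds with $\Omega_\xi$ the whole space, since $Q\le C$ by \eqref{eq:reg}. Otherwise, $\gamma_k\le1/2$ for $k\le k_*$, and $k_*+1\le2^{k_*}\le N$. Summing a geometric series gives
\begin{equation}\label{eq:small}
\sum_{k\le k_*}\gamma_k\le4\eps_0 .
\end{equation}
By the maximality of $k_*$, and with a constant which also depends on $\eps_0$,
\begin{equation}\label{eq:sum}
r_{k_*}+\sum_{k\le k_*}\gamma_kr_k\le C\Big(N^{-1/d_*}+\xi+N^{-1/2}\sum_{k\le k_*}2^{k(d_*/2-1)}\Big)\le C(\delta_{N,d}+\xi).
\end{equation}
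The last inequality uses $2^{k_*d_*}\le N$ and, when $d=1$, the fact that $d_*<2$.

\medskip
\emph{Step 2: the good event.} Let $\Omega_\xi$ be the event on which:
\begin{itemize}
\item \eqref{eq:ito} holds for all dyadic intervals and all elements of the sets $\Nc_I$;
\item \eqref{eq:link} holds with $\gamma=\gamma_k$ for all links of level $k$, for $1\le k\le k_*$;
\item $\sum_{I\in\Ic_k}\Xi_I\le Cr_k$ for $0\le k\le k_*$;
\item $|M_{[0,T]}(\theta')|\le C\gamma_0$ for all $\theta'\in\Nc_{[0,T]}$.
\end{itemize}
The first property holds almost surely. By Lemma \ref{lem:pair}, the second one fails with probability at most $2e^{-N\xi^2}$. By Lemma \ref{lem:Xi}, the third one fails with probability at most $Ne^{-2N}\le e^{-N\xi^2}$. The fourth one involves at most $e^{C_0}$ martingales whose brackets are bounded by $C/N$, so it fails with probability at most $Ce^{-N\xi^2}$. This proves the first half of \eqref{eq:goal}.

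\medskip
\emph{Step 3: the chain.} Fix $\omega\in\Omega_\xi$ and $\theta\in\Theta$; the rest of the argument is deterministic. For each dyadic interval $I$, choose $\theta_I\in\Nc_I$ with $\mathbf d_I(\theta,\theta_I)\le C_0$. For $k\le k_*$, define
\[
M_k:=\sum_{I\in\Ic_k}M_I(\theta_I),\qquad D_k:=\sum_{I\in\Ic_k}\Av_i\int_I\big|e_\theta(t)-\beta^i_{\theta_I}(t)\big|\dd t .
\]
For $t\in I\in\Ic_k$, the inequality \eqref{eq:super} for $\theta_I$ gives
\[
\beta^i_{\theta_I}(t)\le e_{\theta_I}(t)\le e_\theta(t)+Cr_k\psi(t).
\]
Removing the absolute values in $D_k$ therefore changes it by at most $Cr_k$. By \eqref{eq:ito}, it follows that
\[
\Big|\sum_{I\in\Ic_k}S_I(\theta_I)-\int_0^Te_\theta(t)\dd t-(M_k-D_k)\Big|\le Cr_k .
\]
By Lemma \ref{lem:pair}$(i)$ and \eqref{eq:eta}, the sum $\sum_{I\in\Ic_k}S_I(\theta_I)$ is within $Cr_k$ of $\sum_{I\in\Ic_k}S_I(\theta)=S_{[0,T]}(\theta)$. Hence
\begin{equation}\label{eq:level}
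|Q(\theta)-(M_k-D_k)|\le Cr_k,\qquad0\le k\le k_* .
\end{equation}
For $k\ge1$ and $I\in\Ic_k$, the triple $(I,\theta_I,\theta_{\hat I})$ is a link, because $\mathbf d_I\le128\,\mathbf d_{\hat I}$. Moreover $M_{k-1}=\sum_{I\in\Ic_k}M_I(\theta_{\hat I})$. Summing \eqref{eq:link} over $I\in\Ic_k$, we obtain
\begin{equation}\label{eq:step}
|M_k-M_{k-1}|\le C\gamma_k\big(r_k+D_k+D_{k-1}\big),\qquad1\le k\le k_* .
\end{equation}
The constants in \eqref{eq:level} and \eqref{eq:step} do not depend on $\eps_0$.

\medskip
\emph{Step 4: absorption.} We may assume that $Q(\theta)\ge0$. Put $M^*:=\max_{k\le k_*}|M_k|$. Then \eqref{eq:level} gives $D_k\le M^*+Cr_k$ for all $k\le k_*$. We insert this bound in \eqref{eq:step}, sum over $k$, and use \eqref{eq:small} and $|M_0|\le C\gamma_0$. This yields
\[
M^*\le C\sum_{k\le k_*}\gamma_kr_k+C_2\,\eps_0M^*,
\]
where $C_2\ge1$ does not depend on $\eps_0$. We choose $\eps_0:=1/(4C_2)$, so that the last term is absorbed by the left--hand side. Since $D_{k_*}\ge0$, \eqref{eq:level} and \eqref{eq:sum} finally give
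\[
Q(\theta)\le M^*+Cr_{k_*}\le C(\delta_{N,d}+\xi).
\]
This is the second half of \eqref{eq:goal}. \qed

\appendix
\section{Some technical results}

\subsection{Regularity for Bellman equations}\label{app:reg}

We use three classical facts. Let $|\varphi|_{1/2}$ be the sum of the supremum norm of $\varphi$ and of its H\"older seminorm of exponent $1/2$ for the parabolic distance. Let $B_1$ be the unit ball of $\R^d$.

\begin{theorem}\label{thm:pde}
$(i)$ Consider a standard stochastic control problem on $[0,T]\x\T^d$ with a compact set of actions, a uniformly elliptic volatility and a Lipschitz terminal reward. Suppose that the drift, the volatility and the running reward are continuous, and Lipschitz for the parabolic distance uniformly in the action. Then the value function is continuous on $[0,T]\x\T^d$, is of class $C^{1,2}$ on $[0,T)\x\T^d$, and solves the Bellman equation there.

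\medskip
$(ii)$ Let $v\in C^{1,2}([0,1)\x B_1)$ be a bounded solution of
\[
\partial_tv+\sup_\iota\big\{\Tr[a^\iota\nabla^2v]+b^\iota\cdot\nabla v+f^\iota\big\}=0,
\]
where $a^\iota\ge K_1^{-1}\mathrm I_d$ and $|a^\iota|_{1/2}+|b^\iota|_{1/2}\le K_1$ for all $\iota$. Then
\[
|\nabla^2v(0,0)|\le C(d,K_1)\Big(\osc_{[0,1)\x B_1}v+\sup_\iota|f^\iota|_{1/2}\Big).
\]

$(iii)$ Let $v\in C^{1,2}([0,2T]\x\R^d)$ be bounded and satisfy $|\partial_tv+\Tr[a\nabla^2v]+b\cdot\nabla v|\le F$ for a constant $F$, where $a,b$ are Borel, $K_1^{-1}\mathrm I_d\le a\le K_1\mathrm I_d$ and $|b|\le K_1$. Then $v$ is $\alpha_0$--H\"older on $[0,T]\x\R^d$ for the parabolic distance, with constant $C(\|v\|+F)$. Here $\alpha_0\in(0,1)$ and $C$ depend only on $(d,T,K_1)$.
\end{theorem}

Point $(ii)$ is the interior Evans--Krylov estimate for H\"older coefficients, and point $(iii)$ is the Krylov--Safonov estimate; see \cite{Wang,Krylov,KS}. Point $(i)$ combines the viscosity solution property of the value function \cite{FS} with the interior $C^{2+\alpha}$ regularity of viscosity solutions of convex equations \cite{Wang}.

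\begin{proof}[Proof of Proposition \ref{prop:reg}]
In this proof, the constants $C$ do not depend on $\lambda$ until $\lambda$ is fixed. We cannot use Theorem \ref{thm:pde}$(ii)$ directly, because the estimate must not depend on the time regularity of $n$ and $f$.

Using the same control from two initial points gives
\begin{equation}\label{eq:lip}
\|\nabla u(t,\cdot)\|\le C\Big(1+\int_t^T\Gamma(s)\dd s\Big)\le Ce^{\lambda(T-t)}.
\end{equation}
Set $\Sigma:=\sup_{t<T}\rho(t)e^{-\lambda(T-t)}\|\nabla^2u(t,\cdot)\|$. Fix $(t_0,x_0)$ with $t_0<T$, and put $r:=\rho(t_0)/2$ and $P:=e^{\lambda(T-t_0)}$. On $[t_0,t_0+r^2]$ we have $\rho(t)\ge r$ and $e^{\lambda(T-t)}\le P$. On $[0,1]\x\R^d$, define
\[
\hat u(s,y):=\frac{u(t_0+r^2s,x_0+ry)}{rP},\qquad\hat h(s,y):=\frac rP\,h(t_0+r^2s,x_0+ry).
\]
Then $|\nabla\hat u|\le C$, and \eqref{eq:bellman} becomes
\[
\partial_s\hat u+\max_{\iota\in A}\big\{\Tr[a^\iota\nabla^2\hat u]+b^\iota\cdot\nabla\hat u+l^\iota\big\}+\hat h=0 .
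\]
Here $a^\iota\ge(2K)^{-1}\mathrm I_d$ and $|a^\iota|_{1/2}+|b^\iota|_{1/2}+|l^\iota|_{1/2}\le C$, because $\pi\in\Cc$ and $r\le1\le P$.

We will use the following barrier argument twice. Let $v$ be a periodic solution on $[0,1]\x\R^d$ of an equation as in Theorem \ref{thm:pde}$(ii)$, with $\Lip(v(1,\cdot))\le C$ and $|f^\iota|\le F$. Comparison with
\[
v(1,0)\pm C\big(\sqrt{1+|y|^2}+C(1+F)(1-s)\big)
\]
shows that the oscillation of $v$ on $[0,1]\x B_1$ is at most $C(1+F)$.

\medskip
\emph{Step 1: $\Sigma$ is finite.} We regard $\hat u$ as a solution of the Bellman equation with action set $A\x U$. Theorem \ref{thm:pde}$(ii)$ and the barrier argument bound $|\nabla^2\hat u(0,0)|$ by a constant which depends on the test data, but not on $(t_0,x_0)$. Hence $\Sigma<\infty$.

\medskip
\emph{Step 2: a uniform bound.} For $t\in[t_0,t_0+r^2]$, \eqref{eq:h} and \eqref{eq:lip} give
\[
\Lip(h(t,\cdot))\le C\big(1+\|\nabla u(t,\cdot)\|+\|\nabla^2u(t,\cdot)\|\big)+\Gamma(t)\le\frac{CP}{r}\big(1+\Sigma+\lambda^{1/2}\big).
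\]
Since $r\le\lambda^{-1/2}$, it follows that
\[
\ell:=\sup_{s\in[0,1]}\Lip(\hat h(s,\cdot))\le C\big(1+\lambda^{-1/2}\Sigma\big).
\]
Let $w(s,\cdot):=\int_s^1e^{(s'-s)\Delta}\hat h(s',\cdot)\dd s'$, where $\Delta$ is here the Laplacian. This is a classical solution of $\partial_sw+\Delta w+\hat h=0$ with $w(1,\cdot)=0$. The heat semigroup satisfies $\|\nabla^je^{\tau\Delta}\varphi\|\le C\tau^{-(j-1)/2}\Lip(\varphi)$ for $1\le j\le4$. Thus $\nabla w$ and $\nabla^2w$ are bounded by $C\ell$. The increments of $\nabla^2w$ in space and in time are bounded respectively by
\[
C\ell\int_0^1\min\Big\{\frac1{\tau^{1/2}},\frac{|y-y'|}\tau\Big\}\dd\tau\qquad\text{and}\qquad C\ell\int_0^1\min\Big\{\frac1{\tau^{1/2}},\frac{|s-s'|}{\tau^{3/2}}\Big\}\dd\tau,
\]
and those of $\nabla w$ satisfy the same bounds. Hence $|\nabla w|_{1/2}+|\nabla^2w|_{1/2}\le C\ell$.

The function $v:=\hat u-w$ solves the equation of Theorem \ref{thm:pde}$(ii)$, with $\iota\in A$ and
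\[
f^\iota:=l^\iota+\Tr[a^\iota\nabla^2w]+b^\iota\cdot\nabla w-\Delta w,\qquad|f^\iota|_{1/2}\le C(1+\ell).
\]
Since $v(1,\cdot)=\hat u(1,\cdot)$, that theorem and the barrier argument give $|\nabla^2v(0,0)|\le C(1+\ell)$. Therefore
\[
\frac rP|\nabla^2u(t_0,x_0)|=|\nabla^2\hat u(0,0)|\le C\big(1+\lambda^{-1/2}\Sigma\big).
\]
Taking the supremum over $(t_0,x_0)$ gives $\Sigma\le C(1+\lambda^{-1/2}\Sigma)$. As $\Sigma$ is finite, $\Sigma\le2C$ as soon as $\lambda\ge4C^2$.

\medskip
\emph{Step 3: choice of $\lambda$.} By \eqref{eq:lip}, Step 2 and $\rho\le1$,
\[
1+\|\nabla u(t,\cdot)\|+\|\nabla^2u(t,\cdot)\|\le Ce^{\lambda(T-t)}/\rho(t)=C\lambda^{-1/2}\Gamma(t).
\]
By \eqref{eq:bellman} and Assumption \ref{ass}, the left--hand side of \eqref{eq:super} is thus at most $C\lambda^{-1/2}\Gamma(t)\Wc(\pi_t,\mu)$. We fix $\lambda$ so large that $C\lambda^{-1/2}\le1/2$, which proves \eqref{eq:super}. For this $\lambda$ we have $\Gamma\le C\psi$, and hence $|f(t,\cdot)|\le C\psi(t)$. The remaining bounds in \eqref{eq:reg} follow from the definition of $u$, from \eqref{eq:h} and from \eqref{eq:bellman}.
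\end{proof}

\subsection{Covering estimates and empirical measures}

\begin{lemma}\label{lem:cover}
Let $k\ge0$.

$(i)$ The space $\Pc(\T^d)$ can be partitioned into at most $\exp(C2^{kd})$ sets of diameter at most $C2^{-k}$.

$(ii)$ Let $I\subset[0,T]$ be an interval and $\Psi:=\int_I\psi(t)\dd t$. The Borel functions $h$ on $I\x\T^d$ with $|h|+\Lip(h(t,\cdot))\le\psi(t)$ can be partitioned into at most $\exp(C2^{kd_*})$ classes such that two members of the same class satisfy
\[
\sup_{s,s'\in I}\Big\|\int_s^{s'}(h-h')(t,\cdot)\dd t\Big\|\le C2^{-k}\Psi .
\]
\end{lemma}

\begin{proof}
$(i)$ Order the $p:=2^{kd}$ points of the grid of mesh $2^{-k}$ so that consecutive points are neighbours. Moving a measure to the grid costs at most $C2^{-k}$. Then round its cumulative masses down to multiples of $1/p$. This moves a mass at most $1/p$ between each pair of consecutive points, so it costs at most $2^{-k}$. There are $\binom{2p-1}{p}\le4^p$ possible results.

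\medskip
$(ii)$ Let $F(t,x)$ be the integral of $h(\cdot,x)$ from the left endpoint of $I$ to $t$. Let $x_l$ be the corner of the dyadic cube of side $2^{-l}$ containing $x$. Up to an error $C2^{-k}\Psi$,
\[
F(t,x)=F(t,x_0)+\sum_{l=1}^k\big(F(t,x_l)-F(t,x_{l-1})\big).
\]
On each of the $2^{ld}$ cubes of side $2^{-l}$, the term of index $l$ is a function of $t$ alone. It starts from $0$, and it is $C2^{-l}\Psi$--Lipschitz in the clock $\Psi^{-1}\int^t\psi\in[0,1]$. The $1$--Lipschitz functions on $[0,1]$ which vanish at $0$ can be partitioned into $\exp(C/\eps)$ sets of diameter $\eps\le1$ \cite{KT}. We use this to describe each term of index $l$ with accuracy $2^{-k}2^{-(k-l)/2}\Psi$. These errors add up to at most $C2^{-k}\Psi$. Since $d_*\ge d$ and $d_*>3/2$, the logarithm of the number of classes is at most
\[
C\sum_{l=0}^k2^{ld}\,2^{3(k-l)/2}\le C2^{kd_*}.\qedhere
\]
\end{proof}

The last estimate goes back to Dudley \cite{Dudley2}. We recall the proof because the variables are not identically distributed.

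\begin{lemma}\label{lem:emp}
Let $\hat m$ be the empirical measure of $N$ independent points of $\T^d\x U$, and let $m:=\E[\hat m]$. Then $\E[\Wc(\hat m,m)^2]^{1/2}\le C(d,K,q)\,\delta_{N,d+q}$. The same holds on $\T^d$ with $q=0$.
\end{lemma}

\begin{proof}
Put $D:=d+q$, and let $k$ be the largest integer with $2^{kD}\le N$. By Assumption \ref{ass}$(iv)$, there are nested Borel partitions $\Pi_0,\dots,\Pi_k$ of $\T^d\x U$ such that $\Pi_l$ has at most $C2^{lD}$ cells, each of diameter at most $C2^{-l}$. They are obtained from nets by grouping cells, starting from the finest level. Then
\[
\Wc(\hat m,m)\le C2^{-k}+C\sum_{l\le k}2^{-l}\sum_{E\in\Pi_l}|\hat m(E)-m(E)| .
\]
By independence, $\hat m(E)$ has variance at most $m(E)/N$. The inner sum therefore has $L^2$ norm at most $C(2^{lD}/N)^{1/2}$. Summing over $l$ gives the result.
\end{proof}

\end{document}
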